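\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newcommand{\proof}{\noindent{\scshape Proof.\ }}
\newcommand{\eproof}{\hfill\rule{0.5em}{0.5em}\medskip}

\newcommand{\eptl}{\mathcal{E}\mathsf{PTL}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\repB}{\mathsf{B}}
\newcommand{\repK}{\mathsf{K}}
\newcommand{\repU}{\mathsf{U}}
\newcommand{\repW}{\mathsf{W}}
\newcommand{\repX}{\mathsf{X}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\ir}{\mathrm{i}}

\title{\bf Splitting the fusion modules of the periodic\\ Temperley-Lieb algebra
with a quadratic central element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

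\begin{abstract}
Ikhlef and Morin-Duchesne described the fusion of two standard modules of the periodic
Temperley-Lieb algebra by link states with two marked points, and decomposed the resulting
modules for generic parameters. We give a short proof of their theorem. The module has a
filtration whose layers can be read off from its basis, and each layer is split off as the
kernel of an explicit central element, quadratic in the braid transfer matrices. The argument
uses no result on the structure of the standard modules.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

On the lattice, a bulk operator of a critical loop model is described by a module over the
enlarged periodic Temperley-Lieb algebra $\eptl_N(\beta)$, where $\beta=-q-q^{-1}$. The basic
examples are the standard modules $\repW_{k,x}(N)$ of Graham and Lehrer \cite{GL98}, for which
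$2k$ curves end at the insertion point. A lattice operator product expansion therefore calls
for a way of fusing two standard modules. After earlier proposals in \cite{GS16,GJS18,BSA18},
Ikhlef and Morin-Duchesne \cite{IMD22} did this by placing both insertion points in one disc.
They obtained modules $\repX_{k,\ell,x,y,z}(N)$, and their main theorem expresses these as
direct sums of standard modules when $q$ and $z$ are generic. The construction has since been
modified \cite{IMD24} and extended to a fusion product of arbitrary modules \cite{IMD25,I26}.
To our knowledge, these developments have not produced a shorter proof of the theorem.
\medskip

The proof in \cite{IMD22} filters the module by the number of arcs separating the two points,
and filters the bottom term again by the number of defects. It computes the dimensions of all
the quotients, and builds two families of homomorphisms into them with an insertion algorithm.
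The irreducibility theorem of Graham and Lehrer shows that these maps are injective, and the
dimensions show that their images fill the quotients. Finally, the eigenvalues of a braid
transfer matrix on all the composition factors are compared, to rule out extensions.

\paragraph{Summary of the results.}
We prove the same theorem, stated below as Theorem~\ref{thm}, in two steps. First, a single
filtration suffices, and gluing an annular diagram around a fixed state identifies each of its
layers, basis vector by basis vector. This removes the dimension count, the two families of
homomorphisms and the appeal to irreducibility. Second, we form from the braid transfer matrices
$F$ and $\bar F$ the central element
\begin{equation}\label{eq:C}
C_m=F^2+\bar F^2-\tau_m\,F\bar F+\tau_m^2-4\,,\qquad \tau_m=q^{2m}+q^{-2m}\,.
\end{equation}
It vanishes on every standard module with $2m$ defects, whatever the twist, and it is invertible
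on the generic standard modules with fewer defects. Its kernel thus splits off the layer with
$2m$ defects, and no comparison between pairs of twists is needed.
\medskip

Several ingredients are borrowed. The plan of filtering the module and then splitting it with
the braid transfer matrices is that of \cite{IMD22}. Our filtration merges the two used there,
and our description of the basis is the one behind their dimension count. The presentation of
the standard modules in Section~\ref{sec:standard} comes from \cite{GL98}, see also \cite{V04}.
The eigenvalues of $F$ and $\bar F$ are well known \cite{MDSA13,BGJST18}, and it was observed in
\cite{BGJST18} that together they detect the Graham-Lehrer conditions. The polynomial in
\eqref{eq:C} is Fricke's classical trace polynomial $X^2+Y^2+Z^2-XYZ-4$, and we use it as one
uses a Casimir element in Lie theory. We have not seen it applied to this problem before.

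\paragraph{Outline of the paper.}
Section~\ref{sec:algebra} introduces the standard modules and computes the action of $C_m$ on
them. Section~\ref{sec:X} recalls the definition of $\repX_{k,\ell,x,y,z}(N)$.
Section~\ref{sec:structure} states and proves the theorem, and Section~\ref{sec:conclusion}
contains some closing remarks. Appendix~\ref{app:rules} checks that the definition of the
modules is consistent. Appendix~\ref{app:irred} shows, as a by-product, that $C_m$ also gives
the irreducibility of the summands.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algebra, its standard modules and a central element}\label{sec:algebra}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Diagrams and standard modules}\label{sec:standard}

Fix $q\in\mathbb C^\times$ and a square root $q^{1/2}$, and set $\beta=-q-q^{-1}$. Consider an
annulus with $N$ outer and $N'$ inner nodes, labelled counter-clockwise, and a dashed line that
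crosses it between the last and the first nodes. A \emph{diagram} joins the nodes in pairs by
non-intersecting curves, may contain non-contractible loops, and is taken up to isotopy. We
write $\cL(N,N')$ for the span of these diagrams. The product $\lambda\lambda'$ places
$\lambda'$ inside $\lambda$ and trades each contractible loop for a factor $\beta$. The algebra
$\eptl_N(\beta)$ is $\cL(N,N)$.

A curve is a \emph{through-line} if it joins the two boundaries, and a \emph{cap} if it joins
two inner nodes. The diagram $\Omega$ leads each inner node $j$ one step clockwise, to the outer
node $j-1$. The diagram $f\in\cL(0,0)$ is a single non-contractible loop.
\medskip

Let $0\le m\le N/2$ with $N/2-m\in\mathbb Z$. We denote by $\repU_m$ the quotient of
$\cL(N,2m)$ by the span of the diagrams with a cap. It is a left $\eptl_N(\beta)$-module, and it
carries a commuting right action of the element $t\in\cL(2m,2m)$ given by
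\begin{equation}
t=\Omega\quad\text{if } m>0\,,\qquad t=f\quad\text{if } m=0\,.
\end{equation}
Let $\repB_m$ be the set of diagrams in $\cL(N,2m)$ with no cap, no loop, and no through-line
crossing the dashed line. Such a diagram is specified by the curves joining its outer nodes and
by the region they leave for the hole. Every diagram without caps is uniquely of the form
$u\,t^j$ with $u\in\repB_m$, where $j\in\mathbb Z$ if $m>0$ and $j\ge0$ if $m=0$. For a monic
polynomial $P$, with $P(0)\neq0$ if $m>0$, the left module
\begin{equation}\label{eq:UP}
\repU_m[P]=\repU_m\big/\repU_m\,P(t)
\qquad\text{has the basis}\qquad
\{u\,t^j \mid u\in\repB_m\,,\ 0\le j<\deg P\}\,.
\end{equation}
The \emph{standard modules} are the cases of degree one. For $\omega\in\mathbb C^\times$,
\begin{equation}
\repW_{m,\omega}(N)=\repU_m[t-\omega]\quad (m>0)\,,\qquad
\repW_{0,\omega}(N)=\repU_0[t-\omega-\omega^{-1}]\,.
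\end{equation}
Shrinking the hole to a point gives the usual description by link states with $2m$ defects and
twist~$\omega$. For $m>0$ and $\gamma\neq0$, the Chinese remainder theorem yields
\begin{equation}\label{eq:CRT}
\repU_m[t^{2m}-\gamma]\simeq\bigoplus_{\omega^{2m}=\gamma}\repW_{m,\omega}(N)\,.
\end{equation}

As in \cite[Section 2.4]{IMD22}, we call $q$ \emph{generic} if it is not a root of unity, and we
call the twist of $\repW_{r,\omega}(N)$ \emph{generic} if
\begin{equation}\label{eq:generic}
\omega^2\neq q^{\pm2m}\qquad\text{for } m=r+1,r+2,\dots,\tfrac N2\,.
\end{equation}

\subsection{A quadratic central element}

The braid transfer matrix $F\in\cL(N,N)$ is a loop that runs around the annulus and passes over
$N$ radial strands. Each crossing stands for the sum of its two smoothings. The smoothing in
which the inner strand turns clockwise has weight $q^{1/2}$, and the other has weight
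$q^{-1/2}$. Exchanging these two weights gives $\bar F$. For $N=0$, we have $F=\bar F=f$. We
define $C_m$ by \eqref{eq:C}.

\begin{Proposition}\label{prop:C}
The element $C_m$ is central in $\eptl_N(\beta)$, and it acts on $\repW_{r,\omega}(N)$ as the
scalar
\begin{equation}\label{eq:Cvalue}
(\tau_m-\tau_r)\,(\tau_m-\omega^2-\omega^{-2})\,.
\end{equation}
This scalar is zero for $m=r$. It is non-zero for $m=r+1,\dots,N/2$ if $q$ and $\omega$ are
generic.
\end{Proposition}

\proof
Since $q+q^{-1}+\beta=0$, the crossings obey the second Reidemeister move \cite{K87}. The loop
can therefore be slid across any diagram, so that
\begin{equation}\label{eq:slide}
F\lambda=\lambda F\,,\qquad \bar F\lambda=\lambda\bar F\,,\qquad \lambda\in\cL(N,N')\,.
\end{equation}
In particular $C_m$ is central. On $2r>0$ strands, a term of $F$ that uses both smoothings has
two neighbouring inner strands that turn towards each other, and these form a cap. Hence, modulo
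diagrams with a cap,
\begin{equation}\label{eq:Ftop}
F\equiv q^{r}\Omega+q^{-r}\Omega^{-1}\,,\qquad \bar F\equiv q^{-r}\Omega+q^{r}\Omega^{-1}\,.
\end{equation}
By \eqref{eq:slide}, $F$ and $\bar F$ act on $\repW_{r,\omega}(N)$ as
$q^r\omega+q^{-r}\omega^{-1}$ and $q^{-r}\omega+q^{r}\omega^{-1}$. This also holds for $r=0$.
With $\sigma=\omega^2+\omega^{-2}$, we thus have on this module
\begin{equation}
F\bar F=\tau_r+\sigma\,,\qquad F^2+\bar F^2-4=\tau_r\,\sigma\,,
\end{equation}
which gives \eqref{eq:Cvalue}. For $m>r$, the first factor vanishes only if $q^{2(m\pm r)}=1$,
and the second only if $\omega^2=q^{\pm2m}$.
\eproof

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The modules with two marked points}\label{sec:X}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section restates the definition of \cite[Section 3.2]{IMD22}. Fix
$k,\ell\in\frac12\mathbb Z_{\ge0}$ and $x,y,z\in\mathbb C^\times$, and let $N/2-|k-\ell|$ be a
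non-negative integer.

\paragraph{Link states.}
Take a disc with $N$ nodes on its perimeter and two marked points $\pa$ and $\pb$ inside. Let
$\pc$ be a point of the perimeter between the nodes $N$ and $1$. A \emph{drawing} consists of
two dashed segments $\pa\pc$ and $\pb\pc$ that meet only at $\pc$, and of a system of
non-intersecting curves. The curves are closed or end at nodes and marked points, and each node
is the end of exactly one of them. A curve is an \emph{arc} if it joins two nodes, a
\emph{defect} if it joins a marked point to a node, and a \emph{connection} if it joins $\pa$
to~$\pb$. An arc that separates $\pa$ from $\pb$ is a \emph{through-arc}.

A drawing is \emph{reduced} if it has only arcs and defects, and if there is an integer $s\ge0$
such that
\begin{itemize}
\item $\pa$ has $2k-s$ defects and $\pb$ has $2\ell-s$ defects,
\item there is no through-arc if $s>0$.
\end{itemize}
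Its \emph{link state} records which nodes are paired by arcs, which nodes are attached to $\pa$
and to $\pb$, and on which side of each arc the marked points lie. The link states form a basis
of $\repX_{k,\ell,x,y,z}(N)$.

\paragraph{The action.}
Orient the defects away from their marked point, and the connections from $\pa$ to~$\pb$. Let
$n_\pa$ be the signed number of crossings of an oriented curve with $\pa\pc$, where a crossing
is positive if the end $\pa$ of the segment lies to the right. Define $n_\pb$ in the same way.
Set $\mu=yz/x$, and let $\delta=0$ if $\pa\pc$ reaches $\pc$ to the left of $\pb\pc$ and
$\delta=1$ otherwise. The weight $w(D)$ of a drawing $D$ is the product of the following weights
of its curves.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
arc & $1$\\
defect of $\pa$ & $x^{n_\pa}(z/x)^{n_\pb}$\\
defect of $\pb$ & $y^{n_\pb}(yz)^{-n_\pa}$\\
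connection & $\mu^\delta x^{n_\pa}y^{-n_\pb}$\\
curve with both ends at the same marked point & $0$\\
loop around neither point, $\pa$ only, $\pb$ only, both & $\beta$,\ \ $x+x^{-1}$,\ \
$y+y^{-1}$,\ \ $z+z^{-1}$
\end{tabular}
\end{center}
For a diagram $\lambda$ and a drawing $D$, we obtain $\lambda D$ by placing $D$ inside $\lambda$
and continuing both dashed segments along the dashed line. We only consider drawings that arise
in this way from reduced ones. For such a drawing $D$, we let $[D]$ be $w(D)$ times the link
state left after erasing the loops and the connections, with $[D]=0$ if $w(D)=0$. The algebra
acts by
\begin{equation}\label{eq:action}
\lambda\cdot[D]=[\lambda D]\,.
\end{equation}
The basis vectors of \cite{IMD22} are particular reduced drawings, and so are non-zero multiples
of ours. The theorem presupposes that \eqref{eq:action} defines a module. This is only sketched
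in \cite{IMD22}, and we give the details in Appendix~\ref{app:rules}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The decomposition of $\repX_{k,\ell,x,y,z}(N)$}\label{sec:structure}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{Theorem}[Ikhlef and Morin-Duchesne \cite{IMD22}]\label{thm}
Let $k\ge\ell$ and $x,y\in\mathbb C^\times$. If $q$ and $z$ are generic, then
\begin{equation}\label{eq:thm}
\repX_{k,\ell,x,y,z}(N)\simeq\repW_{k-\ell,z}(N)\oplus
\bigoplus_{m=k-\ell+1}^{N/2}\ \bigoplus_{n=0}^{2m-1}
\repW_{m,\,z^{(k-\ell)/m}\exp(\ir\pi n/m)}(N)\,.
\end{equation}
Furthermore, $\repX_{k,\ell,x,y,z}(N)\simeq\repX_{\ell,k,y,x,1/z}(N)$ for all values of the
parameters, which covers the case $k<\ell$.
\end{Theorem}

Here $z$ is \emph{generic} if every twist on the right side of \eqref{eq:thm} is generic in the
sense of \eqref{eq:generic}. The argument of \cite{IMD22} needs this hypothesis too, since it
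uses the irreducibility of each summand. For a given generic $q$, only finitely many values of
$z$ are excluded. If $k=\ell$, they are $z=\pm q^{\pm m}$ with $m=1,\dots,N/2$, because the
other twists are then roots of unity. If $k>\ell$, each of them solves an equation
$z^{4(k-\ell)}=q^{\pm4rm}$ with $k-\ell\le r<m\le N/2$.
\medskip

In Sections~\ref{sec:layers} and~\ref{sec:split}, we write $d=k-\ell\ge0$.

\subsection{The layers}\label{sec:layers}

Call a node \emph{active} if it is the end of a defect or of a through-arc, and define the
\emph{level} of a link state as half its number of active nodes. A link state with $p$
through-arcs has level $m=k+\ell+p-s$. As $p$ and $s$ are never both positive, the level
determines them. It takes the values $d,d+1,\dots,N/2$. Let $\repX_m$ be the span of the link
states of level at most $m$, with $\repX_{d-1}=0$. For each $m$, choose a reduced drawing $v_m$
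with $2m$ nodes, all of them active, and set
\begin{equation}
P_m(t)=\begin{cases}
t^{2m}-z^{2d} & m>d\,,\\
t-z & m=d>0\,,\\
t-z-z^{-1} & m=d=0\,.
\end{cases}
\end{equation}

\begin{Proposition}\label{prop:layers}
For all $q,x,y,z\in\mathbb C^\times$, the space $\repX_m$ is a submodule, and the map
$\lambda\mapsto[\lambda v_m]$ induces an isomorphism $\repU_m[P_m]\simeq\repX_m/\repX_{m-1}$.
\end{Proposition}

\proof
(i) In a link state of level $m$, the arcs that are not through-arcs leave $\pa$, $\pb$ and all
the active nodes in one region. They thus define an element $u$ of $\repB_m$, and the link state
amounts to $u$ together with a link state on the $2m$ active nodes. In counter-clockwise order,
these nodes carry the defects of $\pa$, one end of each of the $p$ nested through-arcs, the
defects of $\pb$, and the other ends of the through-arcs. This pattern is a rotation of that of
$v_m$.

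If $m=d$, only defects of $\pa$ are present and all the rotations agree. If $m>d$, the $2m$
rotations are distinct, because the pattern singles out a node. For $p=0$, both points have
defects, and we take the first defect of $\pa$. For $p>0$, we take the through-arc nearest to
$\pa$, and the end at which one enters the side of $\pa$. Therefore the reduced drawings
$u\,t^jv_m$, with $u\in\repB_m$ and $0\le j<\deg P_m$, give each link state of level $m$ exactly
once.

(ii) A curve of $\lambda$ that joins two outer nodes is neither a defect nor a through-arc of
$\lambda v_m$. So $\lambda v_m$ has at most as many active nodes as $\lambda$ has through-lines.
Hence $[\lambda v_m]\in\repX_m$, and $[\lambda v_m]\in\repX_{m-1}$ if $\lambda$ has a cap.

(iii) If $\lambda$ has no cap, then $[\lambda P_m(t)v_m]=0$. Indeed, inserting $\Omega^{2m}$
between $\lambda$ and $v_m$ preserves the link state and makes each defect cross both dashed
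segments once more. This costs $z$ for each defect of $\pa$ and $z^{-1}$ for each defect of
$\pb$, hence $z^{2d}$ in total. For $m=d>0$, a single $\Omega$ already preserves the link state,
and only one defect crosses, at the cost $z$. For $m=0$, inserting $f$ adds a loop of weight
$z+z^{-1}$.

By (i) and (ii), $\repX_m$ is spanned by the vectors $[\lambda v_r]$ with $r\le m$. By
\eqref{eq:action}, it is then a submodule and $\lambda\mapsto[\lambda v_m]$ is a homomorphism.
By (ii) and (iii), this map descends to $\repU_m[P_m]\to\repX_m/\repX_{m-1}$. By (i), it sends
the basis \eqref{eq:UP} to a basis.
\eproof

In view of \eqref{eq:CRT}, the layer $\repX_m/\repX_{m-1}$ is thus the direct sum of the terms
with $2m$ defects on the right side of \eqref{eq:thm}.

\subsection{Splitting the layers}\label{sec:split}

Let $q$ and $z$ be generic. By Proposition~\ref{prop:C}, $C_m$ is zero on the layer
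$\repX_m/\repX_{m-1}$ and invertible on each lower layer. It therefore maps $\repX_m$ into
$\repX_{m-1}$, and it is invertible on $\repX_{m-1}$. For each $v\in\repX_m$, there is then a
unique $v'\in\repX_{m-1}$ with $C_m(v-v')=0$. In other words,
\begin{equation}\label{eq:split}
\repX_m=\repX_{m-1}\oplus\repK_m\,,\qquad \repK_m=\{v\in\repX_m\mid C_mv=0\}\,.
\end{equation}
Since $C_m$ is central, $\repK_m$ is a submodule, and it is isomorphic to
$\repX_m/\repX_{m-1}$. Applying \eqref{eq:split} for $m=d,\dots,N/2$ gives \eqref{eq:thm}.

\subsection{Exchanging the marked points}

Interchange the names $\pa$ and $\pb$, and replace $(k,\ell,x,y,z)$ by $(\ell,k,y,x,1/z)$. This
sends $\mu$ to $\mu^{-1}$ and $\delta$ to $1-\delta$. The weight of a connection is thus
multiplied by $\mu^{-1}$, and all the other weights of Section~\ref{sec:X} are unchanged. Each
erased connection raises $s$ by one. The map that sends a link state to $\mu^{-s}$ times the
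relabelled link state is therefore an isomorphism
$\repX_{k,\ell,x,y,z}(N)\to\repX_{\ell,k,y,x,1/z}(N)$. This completes the proof of
Theorem~\ref{thm}.
\eproof

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The decomposition of $\repX_{k,\ell,x,y,z}(N)$ follows from a description of its basis and from
the factorisation~\eqref{eq:Cvalue}. The first holds for all values of the parameters.
Genericity enters only through the second, as the condition that $C_m$ be invertible on
$\repX_{m-1}$. The splitting is explicit: the class of $v\in\repX_m$ lifts to
$v-(C_m|_{\repX_{m-1}})^{-1}C_mv$.

The use of $F$ and $\bar F$ together matters. For $k=\ell=0$ and $z=q^m\exp(\ir\pi n/m)$ with
$0<n<m$, the operator $F$ alone has the same eigenvalue on two different layers. This case is
the subject of a separate remark in \cite[Section 4.4]{IMD22}, whereas here it requires no
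attention. When $z$ is not generic, some $C_m$ has a kernel on $\repX_{m-1}$, and our argument
does not decide whether the layers split. The examples of \cite{IMD22,IMD24} indicate that they
need not.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consistency of the diagrammatic rules}\label{app:rules}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We check that \eqref{eq:action} defines a module. Let $D$ be reduced and $w(\lambda D)\neq0$. If
$D$ has no through-arc, then $\pa$ and $\pb$ are joined by a path that crosses no curve, and the
same is true in $\lambda D$. A connection in $\lambda D$ also rules out through-arcs. Erasing
the loops and connections of $\lambda D$ thus leaves a reduced drawing, and $[\lambda D]$ is
defined.

Next, we show that $[\lambda D]/w(D)$ depends only on the link state of $D$. Call the ends of
curves at a marked point its \emph{legs}. The mapping classes of a disc with two marked points
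are the powers of a half-twist. Up to a homeomorphism that fixes the perimeter, two reduced
drawings with the same link state are therefore related by the following moves and their
inverses.
\begin{enumerate}
\item Deform the dashed segments without passing over a marked point. The signed crossing
numbers change only when a segment swings past a leg of its own marked point. This costs
$x^{\pm1}$ at $\pa$ and $y^{\pm1}$ at $\pb$, whether the leg belongs to a defect or to a
connection.
\item Starting from $\delta=0$, reroute $\pa\pc$ around the other side of $\pb$, so that
$\delta=1$. This lowers $n_\pa$ by one on each defect of $\pb$, and raises it by one on each
connection. Each leg of $\pb$ then contributes the same factor $yz=\mu x$, whichever type of
curve it belongs to. Similarly, rerouting $\pb\pc$ around $\pa$ gives the factor $z/x=\mu/y$ for
each leg of $\pa$.
\item Slide a defect over a marked point that has no legs. In $\lambda D$, this defect cannot
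become part of a connection. Either it remains a defect and acquires the same factor as in $D$,
or the weight of $\lambda D$ is zero both before and after the move.
\end{enumerate}
The drawings $D$ and $\lambda D$ have the same legs. Each move thus multiplies $[\lambda D]$ and
$w(D)$ by the same non-zero factor, and \eqref{eq:action} is well defined for reduced $D$.

Finally, gluing on a further diagram does not affect the curves that get erased, nor their
weights. So \eqref{eq:action} also holds for drawings of the form $\lambda'D$. Contractible
loops have weight $\beta$ both in the algebra and in the drawings, and hence
$\lambda\cdot(\lambda'\cdot[D])=[\lambda\lambda'D]=(\lambda\lambda')\cdot[D]$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Irreducibility of the summands}\label{app:irred}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following result of Graham and Lehrer \cite{GL98} is not used above. It shows that the
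summands in \eqref{eq:thm} are irreducible. We derive it by combining Proposition~\ref{prop:C}
with the usual lowest-weight argument for annular modules \cite{J01}.

\begin{Proposition}
If $q$ and $\omega$ are generic, then $\repW_{r,\omega}(N)$ is irreducible.
\end{Proposition}

\proof
The diagrams of $\cL(N',N)$ map $\repW_{r,\omega}(N)$ to $\repW_{r,\omega}(N')$, which we take
to be zero for $N'<2r$. Let $v\in\repW_{r,\omega}(N)$ be non-zero, and let $m$ be minimal such
that $\lambda v\neq0$ for some $\lambda\in\cL(2m,N)$. Then $r\le m\le N/2$.

Suppose that $m>r$. A diagram of $\cL(2m,2m)$ with a cap factors through $2m-2$ nodes, so it
annihilates $\lambda v$. By \eqref{eq:Ftop} and the calculation that follows it, with $\Omega$
in place of $\omega$, the element $C_m\in\cL(2m,2m)$ is a combination of such diagrams. Hence
$C_m\lambda v=0$, contradicting Proposition~\ref{prop:C}.

So $m=r$, and $\lambda v$ is a non-zero multiple of the identity diagram, which spans
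$\repW_{r,\omega}(2r)$. For every $u\in\repB_r$, the element $u\lambda$ of $\eptl_N(\beta)$ then
sends $v$ to a non-zero multiple of $u$. Thus $v$ generates the module.
\eproof

\end{document}
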